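\documentclass[10pt]{article}
\usepackage{times}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{problem}{Problem}

\newcommand{\opt}{\ensuremath{\mathit{OPT}}}
\newcommand{\eps}{\epsilon}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\Scan}{\mathrm{Scan}}
\newcommand{\Or}{\mathrm{Or}}
\newcommand{\rsc}{{\sc RSC}}
\newcommand{\newpar}[1]{\medskip\noindent{\bf #1}}

\title{Restricted Strip Covering Has No Polynomial-Time Approximation Scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A fence is watched by sensors. Each sees a fixed interval and, once switched on, runs until its battery is empty. {\sc Restricted Strip Covering} asks for start times that keep the whole fence watched for as long as possible. The problem is NP-hard and has a $5$-approximation. Whether it has a polynomial-time approximation scheme has been open since it was introduced in 2006.

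We show that it has none, under either of two standard assumptions. If $\mathrm{FPT}\ne\mathrm{W}[1]$, then for some constant $\eps>0$ there is no polynomial-time $(1+\eps)$-approximation. If $\mathrm{NP}\not\subseteq\mathrm{SUBEXP}$, then for every $c$ there is an $\eps>0$ for which no $(1+\eps)$-approximation runs in time $2^{O(\log^c n)}$. Both statements hold even when all durations are integers and the load is polylogarithmic in the number $n$ of sensors. The reduction stores an encoded assignment in the start times of unit-duration sensors, and reads it with a sum-check protocol built from sensors of many different durations.
\end{abstract}

\section{Introduction}

When more sensors watch a region than are needed at any one moment, they can take turns, and the network can outlive every one of its batteries. Buchsbaum, Efrat, Jain, Venkatasubramanian, and Yi~\cite{BEJVY} posed the resulting scheduling problem for sensors with geometric ranges and unequal lifetimes. Its basic case is one-dimensional, and algorithms for that case drive the algorithms for polygonal ranges in the plane~\cite{GV09}. Buchsbaum et al.\ proved the one-dimensional problem NP-hard and left open whether it has a polynomial-time approximation scheme (PTAS). We answer this question.

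\newpar{Definitions.}
The fence is a finite sequence of {\em columns}. There are $n$ sensors. A sensor $s$ has a positive integer {\em duration} $d(s)$ and a {\em range} of consecutive columns, at which it is {\em live}. If started at time $t(s)\ge0$, it is {\em active} during $[t(s),t(s)+d(s))$.

\begin{problem}[{\sc Restricted Strip Cover}, or \rsc]
Choose start times to maximize the {\em duration} $T$ of the schedule: the largest $T$ such that at all times in $[0,T)$, every column has a live sensor that is active.
\end{problem}

We write $\opt$ for the optimal duration. The {\em load} of a column is the total duration of the sensors live at it, and $L$ is the smallest load of a column. Thus $\opt\le L$. We picture time as the vertical axis and call the time slot $[y,y+1)$ {\em row} $y$. For integers $a$ and $b$, we also write $[a,b)$ for the rows $a,\dots,b-1$.

A {\em binary CSP} has variables over a finite alphabet and, for some pairs of variables, a list of the allowed pairs of values. As usual, $\mathrm{SUBEXP}=\bigcap_{\delta>0}\mathrm{DTIME}(2^{N^\delta})$.

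\newpar{Our results.}
The main result is a reduction that turns an exact problem into a constant gap.

\begin{theorem}\label{thm:main}
For every integer $K\ge1$ there is an $\eps_K>0$ with the following property. A binary CSP with at most $h^K$ variables and an alphabet of size $S$ can be transformed, deterministically and in time $S^{O(1)}2^{O(h\log^2h)}$, into an instance of \rsc\ with $L=O(\log^{K+1}n)$ such that
\begin{itemize}
\item $\opt=L$ if the CSP is satisfiable, and
\item $\opt<(1-\eps_K)L$ otherwise.
\end{itemize}
The hidden constants depend only on $K$.
\end{theorem}

\begin{corollary}\label{cor:main}
{\rm(a)} If $\mathrm{FPT}\ne\mathrm{W}[1]$, then for some $\eps>0$, \rsc\ has no polynomial-time $(1+\eps)$-approximation.

{\rm(b)} If $\mathrm{NP}\not\subseteq\mathrm{SUBEXP}$, then for every $c\ge1$ there is an $\eps>0$ such that \rsc\ has no $(1+\eps)$-approximation running in time $2^{O(\log^cn)}$.

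In particular, either assumption rules out a PTAS.
\end{corollary}

Neither part needs the Exponential Time Hypothesis or the PCP theorem. Table~\ref{tab:results} compares the result with earlier work. The theorem also bears on a second question of~\cite{BEJVY}, the value of preemption. Cutting all sensors into unit pieces and applying the algorithm for equal durations gives a preemptive schedule of duration $L$. It is therefore hard to tell whether preemption gains nothing or gains a constant factor.

\begin{table}[t]
\centering
\caption{The approximability of \rsc.}\label{tab:results}
\smallskip
\begin{tabular}{l|l|l}
Instances & Result & Source\\ \hline\hline
Equal durations & exact in polynomial time & \cite{BEJVY}\\
$L\le c\log n/\log\log n$, $c$ small & exact in polynomial time & \cite{BEJVY}\\
All durations at most $c\,\eps^5L/\log n$ & $(1+\eps)$-approximation & \cite{BEJVY}\\
General & $5$-approximation & \cite{GV09}\\
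General & NP-hard to solve exactly & \cite{BEJVY}\\ \hline
$L$ polylogarithmic in $n$ & no PTAS (Corollary~\ref{cor:main}) & this paper
\end{tabular}
\end{table}

The obstacle to such a theorem is slack. A schedule of duration $(1-\eps)L$ may waste $\eps L$ rows in every column, which is more than enough to paper over any one small gadget. We get past this by laying out a game tree along the fence. An adversary hands out sensors one at a time, and the schedule must put each at the lowest uncovered row or fall behind. Since the columns list all of the adversary's options, he may in effect choose each duration after seeing the earlier placements. He uses this freedom to ensure that ground once lost is never regained. To isolate a short window of rows, he follows it by sensors of geometrically growing durations. A schedule that reaches back into the window falls behind in proportion to what has just been handed out, so it can do this for only a small fraction of the windows.

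The game tree is exponential in the number of windows, but the game can be repeated inside an isolated window, a constant number of times. This fits the sum-check protocol, which reduces a claim about a large table to claims about its parts. Section~\ref{sec:store} describes the table, Section~\ref{sec:tests} builds the game, Section~\ref{sec:analysis} analyzes it, and Section~\ref{sec:hard} completes the reduction.

\newpar{Related Work.}
The first version of~\cite{BEJVY} gave an $O(\log\log n)$-approximation. The conference version improved this to $O(\log\log\log n)$, and to $2+\eps$ for non-nested ranges. Gibson and Varadarajan~\cite{GV09} obtained ratio $5$ by a greedy algorithm and extended it to a constant ratio for translates of a convex polygon. An example in~\cite{BEJVY} with $\opt=3L/4$ limits analyses that compare with the load, but says nothing about approximating $\opt$. Hardness of approximation was known for rectangles in the plane~\cite{BEJVY} and for arbitrary sets~\cite{FHKS}. We know of no earlier such result for intervals. Bar-Noy, Baumer, and Rawitz~\cite{BBR} study a different model, in which ranges are adjustable. The packing counterpart of \rsc\ is {\sc Dynamic Storage Allocation}; see~\cite{BKKRT,MW20}.

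We borrow three tools. The labelings of Section~\ref{sec:label} are the sum-check protocol of Lund, Fortnow, Karloff, and Nisan~\cite{LFKN}, in the tensor-code form studied by Meir~\cite{Meir}. The code of Section~\ref{sec:code} is a greedy construction in the style of Schulman and Zuckerman's codes for insertions and deletions~\cite{SZ}. The frame of Section~\ref{sec:hard} is Stockmeyer's ordering gadget, which appears in the appendix of~\cite{BEJVY}. Trading a superpolynomial reduction for a constant gap is a familiar strategy; see, e.g., \cite{AIM,Lin}.

\section{Storing an Assignment}\label{sec:store}

\subsection{Parameters}

Fix $K$, and let $\Lambda=600K$. For $0\le\ell\le K$ define the constants
\[
M_\ell=5\Lambda^{K-\ell},\qquad R_\ell=200M_0^{\ell+1}.
\]
Let $q\ge200M_0R_K$ be a constant multiple of $2R_K$, large enough for Lemma~\ref{lem:code}. Put $k=10Kh$. By increasing $h$ and $S$ to constants if necessary, we may assume that $k\ge32R_K$ and $S\ge4$. Let $Q$ be the least prime with $Q\ge k$ and $Q^h\ge S$, and let $C$ be the least multiple of $R_K$ with $2^C\ge k^KQ^h$. Then $C\ge\max(h,200)$ and $C=O(h\log h+\log S)$. Finally, put
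\[
N_\ell=Ck^\ell,\qquad w_\ell=25^\ell qN_\ell,\qquad g_\ell=w_\ell/(2R_\ell).
\]
When $\ell$ is understood we drop the subscript, and a prime denotes the subscript $\ell-1$. The definitions give
\begin{equation}\label{eq:par}
MN\le\frac g{100},\qquad\text{and for $\ell\ge1$,}\qquad
w=25kw',\quad 50w'\le\frac g8,\quad \frac M{M'}=\frac1\Lambda,\quad \frac{MR'}R\le\frac1\Lambda .
\end{equation}

\subsection{Labelings}\label{sec:label}

A {\em label} is a polynomial of degree less than $h$ over $\mathbb F_Q$. We identify the alphabet of the CSP with a set of labels, and we give its variables distinct names $v=(v_0,\dots,v_{K-1})\in\{0,\dots,h-1\}^K$.

Consider the complete $k$-ary tree whose leaves have level $0$ and whose root has level $K$. The children of a node are numbered $x=0,\dots,k-1$. A {\em $v$-labeling} of a subtree gives a label to each of its nodes, subject to one rule: if a node of level $\ell$ has label $\phi$ and its child $x$ has label $\psi$, then
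\begin{equation}\label{eq:rule}
\psi(v_{\ell-1})=\phi(x).
\end{equation}
Any label at a node extends to a $v$-labeling of its subtree, for example by constant polynomials.

\begin{lemma}\label{lem:label}
{\rm(a)} Given a label $\phi_v$ for every name $v$, there are $v$-labelings of the tree, one for each $v$, that have root labels $\phi_v$ and all agree on the leaves.

{\rm(b)} Two $v$-labelings with different root labels differ on at least $0.9k^K$ leaves.
\end{lemma}
\begin{proof}
(a) Interpolate a polynomial $\Phi(X_0,\dots,X_K)$, of degree less than $h$ in each variable, such that $\Phi(v_0,\dots,v_{K-1},\cdot)=\phi_v$ for all $v$. Label the node of level $\ell$ that is reached from the root through children $x_K,\dots,x_{\ell+1}$ by $\Phi(v_0,\dots,v_{\ell-1},\cdot,x_{\ell+1},\dots,x_K)$. Then (\ref{eq:rule}) holds, and for $\ell=0$ the label does not depend on $v$.

(b) Distinct labels differ at more than $k-h$ of the points $0,\dots,k-1$. By (\ref{eq:rule}), the labels of the corresponding children differ too. Hence at least $(k-h)^K\ge0.9k^K$ leaves have different labels.
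\end{proof}

\subsection{Codewords}\label{sec:code}

A leaf label will be stored as a pattern of $C$ rows. We will only be able to read such a pattern approximately, so we need a code that tolerates drift. A {\em distortion} of a word $c\in\{0,\dots,q-1\}^C$ is a set of rows
\[
\{\,z+qt+c_t-D_t:0\le t<C\,\},
\]
where $z$ and the $D_t$ are integers and $0\le D_0\le\dots\le D_{C-1}\le C/100$. A {\em reading} of $c$ is a subset of a distortion with at least $0.9C$ rows.

\begin{lemma}\label{lem:code}
If $q$ exceeds an absolute constant and $C\ge200$, then in time $q^{O(C)}$ we can find $2^C$ words such that distortions of different words share at most $C/100$ rows.
\end{lemma}
\begin{proof}
Fix a word $c'$ and one of its distortions $Y'$ with $z=0$. Fix also $z$ and $(D_t)$, and choose $c$ uniformly at random. The rows $z+qt+c_t-D_t$ are independent, and each is uniform in an interval $I_t$ of $q$ rows. Since $\sum_t|I_t|-|\bigcup_tI_t|\le C/100$, we have $\sum_t|I_t\cap Y'|\le2C$. So in expectation at most $2C/q$ of these rows lie in $Y'$. By the Chernoff bound, at least $C/100$ of them do with probability at most $(200e/q)^{C/100}$.

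There are at most $4^C$ choices for each of the two sequences $(D_t)$, and at most $5qC$ values of $z$ for which the two distortions can meet. Thus $c$ conflicts with $c'$ with probability at most $16^C\cdot5qC\cdot(200e/q)^{C/100}$, which is at most $2^{-C}$ for large $q$. While fewer than $2^C$ words have been chosen, some word therefore conflicts with none of them, and exhaustive search finds it.
\end{proof}

Assign a different {\em codeword} $c(\omega,\phi)$ to every pair of a leaf $\omega$ and a label $\phi$. A set $B$ of rows {\em supports} a labeling of a subtree of level $\ell$ if, for at least $(1-\frac\ell{10K})k^\ell$ of its leaves $\omega$, the set $B$ contains a reading of the codeword given by $\omega$ and its label, and these readings lie in pairwise disjoint intervals.

\begin{lemma}\label{lem:bind}
If $|B|\le N_K$ and $B$ supports two $v$-labelings of the whole tree, then they have the same root label.
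\end{lemma}
\begin{proof}
Suppose not. Each labeling comes with a family of at least $0.9k^K$ readings. By Lemma~\ref{lem:label}(b), at least $0.8k^K$ readings in the first family have a codeword that does not occur in the second.

The diameter of a reading is at least $q(0.9C-2)-C/100\ge0.8qC$ and at most $1.1qC$. Hence a reading in the first family meets at most three in the second. By Lemma~\ref{lem:code}, each of the $0.8k^K$ readings above has at least $0.87C$ rows outside the second family. So $|B|\ge(0.9\cdot0.9+0.8\cdot0.87)Ck^K>N_K$, a contradiction.
\end{proof}

Each node of level $\ell$ owns a {\em cell} $[\gamma,\gamma+w)$ of rows. For the root, $\gamma=w_K$. If $\ell\ge1$, the cell is divided into $k$ {\em slots}. Slot $x$ starts at $\sigma_x=\gamma+25w'x$, and the cell of child $x$ starts at $\sigma_x+2w'$. To {\em store} the label $\phi$ at a leaf $\omega$ is to occupy the rows $\gamma+qt+c_t$ for $0\le t<C$, where $c=c(\omega,\phi)$. Storing a label at every leaf takes $N_K$ rows.

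\section{The Tests}\label{sec:tests}

A {\em block} is a sequence of columns together with sensors whose ranges lie among these columns. A {\em placement} gives each sensor $s$ a set of $d(s)$ consecutive rows, possibly negative, which we say $s$ {\em contains}. A block {\em covers} a set $U$ of rows if there is a placement under which, in every column, each row of $U$ is contained in a live sensor. A concatenation of blocks covers $U$ if and only if each of them does.

\subsection{Arenas}

An {\em arena} for a node of level $\ell$ with cell $[\gamma,\gamma+w)$ is a pair of integers $(\alpha,\beta)$ with
\[
\gamma-w\le\alpha\le\gamma,\qquad\gamma+4w\le\beta\le\gamma+5w .
\]
Let $e_r=\beta+2(r-1)g$ and $E=\beta+w$. The arena divides the rows $[\alpha,\beta+17w)$ into $2R+3$ {\em parts}:
\begin{center}
\begin{tabular}{l|l|l}
Part & Rows & Type\\ \hline
main part & $[\alpha,\beta)$ & open\\
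anchor $r$, for $1\le r\le R$ & $[e_r,e_r+g)$ & closed\\
tooth $r$, for $1\le r\le R$ & $[e_r+g,e_r+2g)$ & open\\
spacer & $[E,E+8w)$ & closed\\
depot & $[E+8w,E+16w)$ & open
\end{tabular}
\end{center}
The {\em core} consists of the main part and the teeth; it lies in $[\alpha,\alpha+7w)$. The {\em field} is the interval $[\alpha,\gamma+2w)$, which lies in the main part.

A test must cover the open rows, with help from the set $B$ of rows that store labels. An arbitrary schedule will leave these rows open only approximately. Given $B$, we say that a set $U$ disjoint from $B$ {\em exposes the arena at shift $z$} if
\begin{itemize}
\item[(E1)] $\alpha+z\in U$;
\item[(E2)] $y+z\in U$ for all but at most $MN$ open rows $y$; and
\item[(E3)] $y+z\in U\cup B$ for all but at most $N/R$ rows $y$ of the field.
\end{itemize}
It {\em exposes the core} if this holds with (E2) restricted to the core.

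\subsection{Letting the Schedule Choose}

Given an arena and blocks $\CP_1,\dots,\CP_m$, we define a block $\Or(\CP_1,\dots,\CP_m)$. Its columns are, in order, those of $c_0,\CP_1,c_1,\dots,\CP_m,c_m$, where the $c_i$ are new columns. For $1\le i\le m$, add a sensor $X_i$ live at $c_{i-1}$ and throughout $\CP_i$, and a sensor $Y_i$ live throughout $\CP_i$ and at $c_i$. These have duration $8w$. Also add one sensor of duration $7w$ at $c_0$ and one at $c_m$.

\begin{lemma}\label{lem:or}
{\rm(a)} If some $\CP_j$ covers a subset of the core, then $\Or(\CP_1,\dots,\CP_m)$ covers that subset together with the depot.

{\rm(b)} If $\Or(\CP_1,\dots,\CP_m)$ covers a set that exposes the arena at shift $z$, then some $\CP_j$ covers a set that exposes the core at shift $z$.
\end{lemma}
\begin{proof}
(a) Put $X_1,\dots,X_j$ and $Y_j,\dots,Y_m$ on the depot, and start the other new sensors at $\alpha$. Every column now has a sensor on the depot, and every column outside $\CP_j$ has one that contains the core.

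(b) Take $z=0$. By (E2), the covered set $U$ has a row among the first $w/2$ rows of the depot and one among the last $w/2$. No sensor of duration $7w$ contains both. Hence $X_1$ and $Y_m$ meet the depot, and for $1\le i<m$ so does $Y_i$ or $X_{i+1}$. Let $j$ be the largest index for which $X_j$ meets the depot. Then $Y_j$ meets it too. Because of the spacer, neither meets the core, so $\CP_j$ covers the rows of $U$ in the core.
\end{proof}

\subsection{Scans}

For a node $\xi$ of level $\ell$, a name $v$, a label $\phi$, and an arena $(\alpha,\beta)$ for $\xi$, we define a block $\Scan(\xi,v,\phi)$. It tests the claim that $\xi$ has label $\phi$ in a $v$-labeling whose leaf labels are stored.

We set $\Scan(\xi,v,\phi)=\CT(\alpha)$, where the blocks $\CT(p)$, for $\alpha\le p\le\gamma+2w$, are defined by induction on $\ell$ and downward induction on $p$. Informally, $\CT(p)$ lists the adversary's options once the rows below $p$ have been paid for. It is the concatenation of all the following blocks, each built from fresh columns and sensors. For $\ell=0$ we put $w'=1$.

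\begin{description}
\item[Closings.] For $1\le r\le R$: one column with a {\em long} sensor of duration $e_r-p$ and a {\em short} sensor of duration $E-e_r-g$.

\item[Steps.] For each integer $s$ with $w'\le s\le g/4$ and $p+s\le\gamma+2w$: a copy of $\CT(p+s)$, with one more sensor, of duration $s$, live throughout.

\item[Skips.] If $\ell=0$ and $p$ is one of the rows that store $\phi$ at $\xi$: a copy of $\CT(p+1)$.

\item[Probes.] Suppose that $\ell\ge1$ and that $0\le\sigma_x-p<25w'$ for some child $x$. A probe is specified by an integer $\alpha'\in(\sigma_x+w',\sigma_x+2w']$ and rows $p=p_0<p_1<\dots<p_m\le\gamma+2w$. The {\em pieces} $[p_{i-1},p_i)$ must be, in order:
\begin{itemize}
\item the {\em approach} $[p,\alpha')$;
\item the $2R'+3$ parts of the arena $(\alpha',\alpha'+5w')$ for child $x$;
\item the {\em lid}, of length $w'$;
\item zero or more {\em guards}, each of length at most $g/4$ and at least the total length of the lid and the earlier guards.
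\end{itemize}
The block for the probe consists of $\CT(p_1),\dots,\CT(p_m)$, then one new column, and then the {\em test of the child}. That test is the $\Or$ of the blocks $\Scan(\text{child }x,v,\psi)$ over all labels $\psi$ satisfying (\ref{eq:rule}), in the arena $(\alpha',\alpha'+5w')$.

For each piece we add a sensor of duration $p_i-p_{i-1}$, whose range begins at the first column of $\CT(p_i)$. If the piece is an open part of the child's arena, the range ends at the new column. Otherwise it continues to the end of the test of the child. We also add the two sensors of the closing $r=1$ of $\CT(p_m)$ again, live from the new column to the end of the test of the child.
\end{description}

The lid ends at $\alpha'+23w'$, which exceeds $\sigma_x$, is at most $\sigma_x+25w'$, and is less than $p+50w'$. Every piece has length between $g'$ and $g/4$, by (\ref{eq:par}).

\begin{lemma}\label{lem:complete}
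Suppose that a $v$-labeling of the subtree of $\xi$ gives $\xi$ the label $\phi$, and that $B$ contains the rows storing its leaf labels. Then $\CT(p)$ covers the rows of the core that are at least $p$ and not in $B$.
\end{lemma}
\begin{proof}
We follow the induction in the definition. In a closing, put the sensors on $[p,e_r)$ and $[e_r+g,E)$. In a step, put the new sensor on $[p,p+s)$. In a skip, $p\in B$. In a probe, put each sensor on its own piece, and place the two closing sensors as before. This handles $\CT(p_1),\dots,\CT(p_m)$ and the new column. In the test of the child, only the open rows of the child's arena that are outside $B$ remain. They are covered by Lemma~\ref{lem:or}(a) and the induction hypothesis for the child's true label.
\end{proof}

\begin{lemma}\label{lem:size}
A scan can be constructed in time $S^{O(1)}2^{O(h\log^2h)}$.
\end{lemma}
\begin{proof}
At level $0$, a copy of $\CT$ is specified by a sequence of steps and skips of total length at most $3w_0=O(C)$, so there are $2^{O(C)}$ copies. At a higher level, each nested copy of $\CT$ increases $p$ by at least $w'$, so the nesting depth is $O(k)$. Each guard at least doubles the total length of the lid and guards, so a probe has $O(\log k)$ pieces, and $\CT(p)$ lists $w^{O(\log k)}$ steps and probes. A scan therefore contains $w^{O(k\log k)}$ tests of children, each made of at most $Q^h\le2^C$ scans.

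Over the $K$ levels, the size is $2^{O(C+h\log h\log w_K)}$, where $\log w_K=O(\log h+\log\log S)$. Finally, $h\log h\log\log S=O(h\log^2h+\log S)$, since either $\log\log S\le3\log h$ or $h\le(\log S)^{1/3}$. The code takes time $2^{O(C)}$ to find.
\end{proof}

\section{Analysis of the Tests}\label{sec:analysis}

In this section we prove a converse to Lemma~\ref{lem:complete}.

\begin{proposition}\label{prop:sound}
Suppose that $\Scan(\xi,v,\phi)$ covers a set that exposes the core at shift $z$. Then some $v$-labeling of the subtree of $\xi$, with label $\phi$ at $\xi$, is supported by the rows of $B$ that lie in the field shifted by $z$.
\end{proposition}

The proof is by induction on the level of $\xi$. Translating all rows, we assume that $z=0$. Let $U_0$ be the intersection of the covered set with the core.

\subsection{The Frontier}

A {\em state} is a pair $(p,U)$ such that $U\subseteq U_0$ is nonempty and $\CT(p)$ covers $U$. Its {\em frontier} is $a=\min U$, and its {\em lag} is $D=p-a$. A row of the core is {\em missing} if it is above $a$ and not in $U$. The initial state $(\alpha,U_0)$ has lag $0$ and at most $MN$ missing rows.

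The closings keep the lag much smaller than the number of missing rows.

\begin{lemma}\label{lem:close}
If a state has lag $D\ge0$ and $m<g/2$ missing rows, then $D\le m/R$. Moreover, whenever the two sensors of a closing of $\CT(p)$ cover $U$, neither contains a row below $p-m$.
\end{lemma}
\begin{proof}
Let $b=\max U$, so $b\ge E-1-m$, and consider closing $r$. Its durations add up to $E-p-g<b-a+1$, so one sensor contains $a$ and the other contains $b$.

Suppose that the short sensor contains $a$. It then has no row at or above $p+E-e_r-g$, while the long sensor has no row below $p+E-e_r-m$. The $g-m>m$ rows in between lie above $a$ and in the main part, so they are all missing. This is impossible.

So the short sensor contains $b$ and starts at or above $e_r+g-m>e_r$. The long sensor contains $a$, and thus has no row at or above $e_r-D$. The $g$ rows just below $e_r$ are in the core, and at most $m$ of them are missing. Hence the long sensor starts at or above $p-m$, and $D\le m<g$. Also, all rows of $[e_r-D,e_r)$ are missing. These $R$ intervals are disjoint, so $RD\le m$.
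\end{proof}

\newpar{Rounds.}
We move from a state $(p,U)$ with lag $D$ by a {\em round}. Fix a placement under which $\CT(p)$ covers $U$. Choose a step or a probe, regarding a step as a single piece. Let $p_1<p_2<\cdots$ be the ends of its pieces, and let $s_i=p_i-p_{i-1}$. The choice must be such that all the {\em targets} $b_i=p_i-D$ lie in $U$. Put $b_0=a_0=a$.

Now reveal the sensors of the pieces in order. Let $U_i$ be $U$ without the rows of the first $i$ sensors, so that $\CT(p_i)$ covers $U_i$, and let $a_i=\min U_i$. We may stop after any sensor. We must stop after sensor $i$ if it does not contain $a_{i-1}$. If we stop after sensor $i$, the new state is $(p_i,U_i)$. Define
\[
\Delta_i=b_i-a_i,\qquad m_i=\bigl|[b_{i-1},b_i)\setminus U\bigr| .
\]
The lag of $(p_i,U_i)$ is $D+\Delta_i$. The {\em slip} $\eta_i$ of sensor $i$ is $b_{i-1}$ minus its lowest row if it contains $a_{i-1}$, and is $\infty$ otherwise.

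\begin{lemma}\label{lem:round}
For every revealed sensor $i$, the following hold.
\begin{itemize}
\item[\rm(a)] $\Delta_i\ge0$, $\eta_i\ge0$, and $\min(\eta_i,s_i)\le\Delta_i+m_i$. If $\eta_i=\infty$, then $\Delta_i\ge s_i$.
\item[\rm(b)] At most $\min(\Delta_i,g/4)$ rows of $U$ are missing in $(p_i,U_i)$.
\end{itemize}
\end{lemma}
\begin{proof}
We use induction on $i$. All earlier sensors contained the frontier, lie below $a_{i-1}$, and leave $a_{i-1}\le b_{i-1}$.

Suppose that sensor $i$ contains $a_{i-1}$. Then $\eta_i\ge0$, and the sensor lies below $b_i$. So $b_i\in U_i$ and $\Delta_i\ge0$. The sensor also lies below $a_i$, so no row of $U$ is missing. The top $\min(\eta_i,s_i)$ rows of $[b_{i-1},b_i)$ are in no revealed sensor, so each of them is outside $U$ or at least $a_i$. There are at most $m_i+\Delta_i$ such rows.

Otherwise $a_i=a_{i-1}\le b_{i-1}$, so $\Delta_i\ge s_i$. The only rows of $U$ that are missing belong to sensor $i$, and $s_i\le g/4$.
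\end{proof}

At level $0$ we may also move by a skip, from $(p,U)$ to $(p+1,U)$. This raises the lag by one. A {\em play} is a sequence of rounds and skips from the initial state. A {\em stray} is a row of $U_0$ that is missing in some state of the play.

\begin{lemma}\label{lem:play}
During a play the lag never decreases and is at most $2MN/R$. The number of strays is at most the final lag, and no state has more than $2MN$ missing rows.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:round}, no move decreases the lag, and a move creates no more strays than it adds to the lag. Hence a state with lag $D$ has $m\le MN+D$ missing rows. If $m\le2MN$ before a move, then after it $m\le2MN+g/4<g/2$. Lemma~\ref{lem:close} then gives $RD\le m\le MN+D$. So $D\le2MN/R$, and again $m\le2MN$.
\end{proof}

\subsection{Reading a Leaf}

We prove Proposition~\ref{prop:sound} for $\ell=0$. Here $N=C$, and the lag in any play is at most $2M_0C/R_0=C/100$. Let $y_t=\gamma+qt+c_t$ be the rows that store $\phi$ at $\xi$. We treat $t=0,\dots,C-1$ in turn, beginning each with $p\le y_t$.

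While $y_t-p>g/4$, play any step whose target is in $U$. One exists because at most $2MN\le g/50$ rows are missing. Let $D_t$ be the lag after these steps. If $y_t-D_t\notin U$, call $t$ a {\em hit} and go on to $t+1$. Otherwise play the step of length $y_t-p$, if this is positive, and then the skip at $y_t$.

Let $D\le C/100$ be the final lag. The rows $y_t-D_t$ form a distortion of the codeword, and they lie in the field. Every $t$ that is not a hit causes a skip, so all but $D$ indices are hits.

The sequence $t-D_t$ rises by at most one at a time, and it ends at least $C-1-D$ above where it starts. So at least $C-D$ of its terms exceed all earlier terms. Since $y_t-t$ is nondecreasing, the rows $y_t-D_t$ of these terms are distinct. Thus the hits give at least $C-2D$ distinct rows.

Each of these rows was missing when it was examined. At most $D$ of them are strays, and by (E3) at most $C/R$ lie outside $U_0\cup B$. The remaining rows, at least $C-3D-C/R\ge0.9C$ of them, lie in $B$ and form a reading. \qed

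\subsection{Exposing the Children}

We now prove Proposition~\ref{prop:sound} for $\ell\ge1$.

\newpar{The Strategy.}
We play rounds as long as $p\le\sigma_{k-1}$. From a state $(p,U)$ with frontier $a$ and lag $D$, we use the first rule that applies.
\begin{enumerate}
\item If $p\le\gamma-25w'$, play the step with the least $s\ge w'$ such that $a+s\in U$.
\item If $[a,a+50w')$ has more than $M'N'/4$ rows in $B$, or more than $N'/R'$ rows outside $U\cup B$, play the step with the least $s\ge50w'$ such that $a+s\in U$.
\item Otherwise play a probe, chosen as below, for the child $x$ with $0\le\sigma_x-p<25w'$.
\end{enumerate}
The steps in Rules 1 and 2 exist, because $s\le50w'+2MN\le g/4$.

In Rule 3, the number of rows of $[a,a+50w')$ outside $U$ is at most
\[
m^*=M'N'/4+N'/R'\le M'N'\le g'/100 .
\]
The $2R'+5$ targets up to the end of the lid lie in this interval, and they all move rigidly with $\alpha'$. There are $w'=2R'g'>(2R'+5)m^*$ choices of $\alpha'$, so we can choose one that puts all these targets in $U$.

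Next we choose the guards. Let $\lambda$ denote the total length of the lid and the guards chosen so far. While $\lambda<2MN$, append the shortest guard of length at least $\lambda$ whose target is in $U$. If this is piece $i$, then
\begin{equation}\label{eq:guard}
\lambda\le s_i\le\lambda+m_i<4MN\le g/4 .
\end{equation}
The whole probe has length less than $50w'+6MN\le g$, so it ends below $\gamma+2w$ and is listed in $\CT(p)$.

A sensor $i$ up to and including the lid {\em fails} if $\Delta_i>N'/R'$. A guard {\em fails} if its slip exceeds the value $\lambda$ had when it was chosen. By Lemma~\ref{lem:round}(a), a sensor that does not contain the frontier fails. If some sensor fails, we stop the round at the first one. If none fails, the probe {\em succeeds}, and we stop the round at the lid.

\begin{lemma}\label{lem:success}
If a probe succeeds, the test of the child covers a set that exposes the child's arena at shift $-D$. The child's field, shifted by $-D$, lies between the frontiers before and after the round.
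\end{lemma}
\begin{proof}
Let $U'$ be $U$ without the rows of the sensors that the probe adds and keeps live during the test of the child. That test covers $U'$. We check which open rows of the shifted arena these sensors can contain.

The approach sensor lies below its target $\alpha'-D$, which is the first row of the shifted arena. No guard fails, so no guard reaches down to the shifted arena.

Revealing all the sensors of the probe would also have been a valid round. So by Lemma~\ref{lem:play}, the state $(p_m,U_m)$ has at most $2MN$ missing rows. The two closing sensors cover $U_m$ in the new column. By Lemma~\ref{lem:close}, they contain no row below $p_m-2MN$. The child's arena ends at $p_m-\lambda\le p_m-2MN$, and the shift only moves it down, so they do not meet it either.

There remain the $R'+2$ sensors of the anchors, the spacer, and the lid. For each, $\Delta_i+m_i\le N'/R'+m^*<g'\le s_i$, so Lemma~\ref{lem:round}(a) gives $\eta_i\le\Delta_i+m_i<g'$. Such a sensor contains at most $\eta_i$ open rows of the shifted arena, and none of the shifted field. Therefore (E1) holds because $\alpha'-D$ is a target, and (E3) holds because Rule 2 did not apply. The number of exceptions in (E2) is at most
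\[
m^*+\sum_i(\Delta_i+m_i)\le2m^*+(R'+2)\frac{N'}{R'}\le\frac{M'N'}2+2N'\le M'N' .
\]

For the last claim, the frontier before the round is below $\alpha'-D$. After the round it is within $N'/R'$ of the target of the lid, and hence above the shifted arena.
\end{proof}

\begin{lemma}\label{lem:most}
All but at most $k/(10K)$ children get a successful probe.
\end{lemma}
\begin{proof}
Consider a round that starts at $(p,U)$, advances $p$ by $s$, and raises the lag by $\Delta$. Let $\mu$ and $\nu$ be the numbers of rows of $[a,a+s)$ that are in $B$ and outside $U\cup B$, respectively. The {\em cost} of the round is
\[
\kappa=\frac{4\mu}{M'N'}+\frac{R'(\nu+\Delta)}{N'} .
\]
Note that $\mu+\nu+\Delta\le\kappa w'$.

We first bound the total cost. Let $D^*\le2MN/R$ be the final lag. The frontier passes all but the top $\Delta$ rows of $[a,a+s)$, and it passes each row only once. By (E2), $\sum\mu\le MN+D^*\le2MN$. A passed row counted in $\nu$ is a stray or an exception to (E3), so $\sum(\nu+\Delta)\le N/R+3D^*\le7MN/R$. With $N=kN'$ and (\ref{eq:par}), this gives
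\[
\sum\kappa\le8k\frac M{M'}+7k\frac{MR'}R\le\frac{15k}\Lambda .
\]

Every slot start $\sigma_x$ lies in $[p,p+s)$ for exactly one round. For a successful probe, the only slot start in this interval is that of the probed child. We claim that any other round whose interval contains a slot start has $\kappa\ge1$ and $s\le(50+3\kappa)w'$.
\begin{itemize}
\item Under Rule 1, $25w'<s\le w'+\mu+\nu\le(1+\kappa)w'$.
\item Under Rule 2, $\kappa>1$ by the condition of the rule, and $s\le50w'+\mu+\nu$.
\item If a sensor up to the lid fails, then $\Delta>N'/R'$ and $s<50w'$.
\item If guard $i$ fails, then $w'\le\lambda\le\min(\eta_i,s_i)\le\Delta+m_i\le\kappa w'$ by Lemma~\ref{lem:round}(a). By (\ref{eq:guard}), $s\le50w'+2\lambda+m_i\le(50+3\kappa)w'$.
\end{itemize}
The interval of such a round contains at most $1+s/(25w')\le4\kappa$ slot starts. Hence at most $60k/\Lambda=k/(10K)$ children have no successful probe.
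\end{proof}

For each child with a successful probe, apply Lemma~\ref{lem:success}, Lemma~\ref{lem:or}(b), and the induction hypothesis. We obtain a $v$-labeling of its subtree whose top label satisfies (\ref{eq:rule}), supported by the rows of $B$ passed by the frontier in that round. Different rounds pass disjoint intervals of the field. Label the subtrees of the other children in any way that obeys (\ref{eq:rule}). The fraction of leaves that have a reading is at least
\[
\Bigl(1-\frac1{10K}\Bigr)\Bigl(1-\frac{\ell-1}{10K}\Bigr)\ge1-\frac\ell{10K}.
\]
This proves Proposition~\ref{prop:sound}. \qed

\section{Hardness of Restricted Strip Cover}\label{sec:hard}

In this section all parameters are those of level $K$. Let
\[
H=22w,\qquad J=H/g=44R,\qquad\tau=N/R,\qquad\eps_K=\frac\tau H=\frac1{22\cdot25^KqR}.
\]
Note that $\tau$ is an integer less than $g$, and that $\eps_K$ depends only on $K$. We need a gadget that fixes the closed parts of an arena for the root. It is proved correct in Appendix~\ref{sec:frame}.

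\begin{lemma}\label{lem:frame}
There is a block, the {\em frame}, with $O(J)$ columns of load exactly $H$, whose last column has sensors $P_1,\dots,P_J$ of duration $g$, such that the following hold.
\begin{itemize}
\item[\rm(a)] The frame covers $[0,H)$ with each $P_i$ on its {\em home} $[(i-1)g,ig)$.
\item[\rm(b)] Take any placement under which it covers $[0,H-\tau)$. Possibly after the reflection $y\mapsto H-\tau-1-y$, each $P_i$ with $i\le J-2$ starts in $[(i-1)g-\tau,(i-1)g]$.
\end{itemize}
\end{lemma}

\newpar{The Instance.}
We may assume that the CSP has a constraint and that every constraint allows some pair. The fence consists of the frame followed by {\em phases} $r=R,R-1,\dots,1$, in this order. Phase $r$ uses the arena $(rg,5w)$ for the root; its depot ends at row $H$. For each constraint, say on variables $u$ and $v$, the phase contains the $\Or$, over all allowed pairs $(\phi,\psi)$, of the concatenation
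\[
\Scan(\text{root},u,\phi)\;\Scan(\text{root},v,\psi).
\]
We extend the range of $P_i$ through all phases in whose arena its home is not open. These are all the phases if its home is in an anchor or the spacer, the phases $r\ge i$ if $i\le R$, and no phases otherwise. So the range is still an interval. Finally, we add $N$ {\em markers}: sensors of duration $1$ that are live in all phases, but not in the frame.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The running time follows from Lemma~\ref{lem:size}. In a column of a phase, the live $P_i$ supply one unit of load for each row of $[0,H)$ that is not open. The two sensors of the outermost $\Or$ supply at least $15w$, which is at least the number of open rows. So $L=H=O(Ch^K)$. A scan of a leaf contains every sequence of steps of lengths $1$ and $2$ with total length at most $C$, so $n\ge2^{\Omega(C)}$. As $h\le C$, we get $L=O(\log^{K+1}n)$.

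{\em Satisfiable instances.} Apply Lemma~\ref{lem:label}(a) to a satisfying assignment, giving unused names any label. Use the markers to store the common leaf labels, and put each $P_i$ on its home. By Lemmas~\ref{lem:complete} and~\ref{lem:or}(a), every block of every phase covers the open rows not occupied by markers. Sensors that are not needed can start at time $0$. Thus $\opt=H$.

{\em Unsatisfiable instances.} We prove the contrapositive, so suppose that $\opt\ge H-\tau$. Round all start times up to integers. A sensor remains active at every integer time at which it was active, so we get a placement that covers $[0,H-\tau)$. Reflect the whole placement if Lemma~\ref{lem:frame}(b) requires it. Let $B$ be the set of rows of the markers.

Since $|B|\le N$, there is an $r$ for which $[rg,rg+g)$ has at most $\tau$ rows of $B$. Choose $z$ with $0\le z\le\tau$ and $rg+z\notin B$. Let $U$ be the set of rows of $[0,H-\tau)$ that are in no marker and in no $P_i$ live in phase $r$. Every block of phase $r$ covers $U$.

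Each of these $P_i$ is at most $\tau$ rows below its home, and not above it. So for an open row $y$, we have $y+z\in U\cup B$ unless $y$ is among the top $2\tau$ rows of one of the $R+2$ open parts. This gives (E1) and (E3). It also gives (E2), since $N+2(R+2)\tau\le5N=MN$. Thus $U$ exposes the arena at shift $z$.

By Lemma~\ref{lem:or}(b) and Proposition~\ref{prop:sound}, each constraint on $u$ and $v$ has an allowed pair $(\phi,\psi)$ such that $B$ supports a $u$-labeling with root label $\phi$ and a $v$-labeling with root label $\psi$. By Lemma~\ref{lem:bind}, all constraints that involve a given variable give it the same label. These labels satisfy the CSP.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
A $(1+\eps_K)$-approximation distinguishes the two cases of Theorem~\ref{thm:main}.

(a) Finding a clique of size $h$ in a graph with vertex set $V$ is a binary CSP with $h$ variables and alphabet $V$. With $K=1$, a polynomial-time $(1+\eps_1)$-approximation solves it in time $2^{O(h\log^2h)}|V|^{O(1)}$. Since {\sc Clique} is W[1]-hard~\cite{DF}, this gives $\mathrm{FPT}=\mathrm{W}[1]$.

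(b) As {\sc 3-Coloring} is NP-complete, the assumption gives a $\delta>0$ such that it cannot be solved in time $2^{O(|V|^\delta)}$. Take $K>c/\delta$ and $h=\lceil|V|^{1/K}\rceil$. The reduction takes time $2^{O(|V|^{1/K}\log^2|V|)}$, so $\log^cn=O(|V|^\delta)$. A $(1+\eps_K)$-approximation in time $2^{O(\log^cn)}$ would contradict the choice of $\delta$.
\end{proof}

\section{Conclusions and Open Problems}

Under either of our assumptions, the best polynomial-time approximation ratio for \rsc\ is a constant strictly greater than $1$. The constant we obtain is very close to $1$, and we have not tried to improve it. A wide gap to the known algorithms remains.

We have not shown APX-hardness. Each level of the recursion loses a constant factor in the gap, so we can afford only constantly many levels, and the reduction is not polynomial. Our results therefore leave room for a scheme with running time $2^{(\log n)^{f(\eps)}}$, although Corollary~\ref{cor:main}(b) shows that $f$ would have to be unbounded. Does such a scheme exist, or is some fixed ratio NP-hard to achieve?

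The construction also relies heavily on nested ranges. It would be interesting to know whether there is a PTAS when no range properly contains another.

\appendix

\section{The Frame}\label{sec:frame}

We prove Lemma~\ref{lem:frame}. The gadget is Stockmeyer's (see the appendix of~\cite{BEJVY}). We add only the observation that it tolerates a small amount of slack.

The columns are $A_1,B_1,A_2,\dots,B_{J-1},A_J$. The sensors $P_i$, $t_i$, and $f_i$ have duration $g$, with $t_J=P_J$, and the sensors $d_i$ have duration $2g$. The live sensors are
\[
\text{at }A_i:\quad P_1,\dots,P_{i-1},\,t_i,\,f_{i+1},\dots,f_J;\qquad
\text{at }B_i:\quad P_1,\dots,P_{i-1},\,d_i,\,f_{i+2},\dots,f_J .
\]
All ranges are intervals, and every column has load $H$. For (a), put $P_i$, $t_i$, and $f_i$ on the $i$th home, and $d_i$ on homes $i$ and $i+1$.

\newpar{Rounding.}
Suppose that $[0,H-\tau)$ is covered, and fix a column. Since $\tau<g$, none of its sensors is redundant, so they are in the same order by lowest row as by highest row. Consider one of them, and let $Z$ be the total duration of those before it. The earlier sensors must cover all nonnegative rows below it, so it starts at or below $Z$. The later sensors must cover all rows above it up to $H-\tau$, so it starts at or above $Z-\tau$.

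Now $Z$ is a multiple of $g$. So rounding every starting row up to a multiple of $g$ moves each sensor by at most $\tau$ and turns every column into an exact tiling of $[0,H)$. Reflecting the placement as in (b) reflects these tilings. It remains to show that, up to reflection, exact tilings put $P_i$ on its home for $i\le J-2$.

\newpar{Exact Tilings.}
The two adjacent homes occupied by $d_i$ are those occupied by $t_i$ and $f_{i+1}$, and also those occupied by $P_i$ and $t_{i+1}$. Let $I_i$ be the set of homes occupied by $P_1,\dots,P_{i-1},t_i$. Then $I_{i+1}$ is obtained from $I_i$ by adding a home adjacent to that of $t_i$. So every $I_i$ is an interval, and $t_i$ is at one of its ends for $i<J$.

After reflection, $t_2$ is at the top of $I_2$. If $2\le i\le J-2$ and $t_i$ is at the top of $I_i$, then its home is interior to $I_{i+1}$. Hence $t_{i+1}$ takes the new top home, and $P_i$ takes the home of $t_i$. The intervals therefore grow only upward from $I_2$. Since $I_J$ consists of all the homes, $P_i$ is on the $i$th home for every $i\le J-2$. \qed

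\end{document}
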